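\documentclass[11pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[indent]{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\numberwithin{equation}{section}

\title[VC-dimension of distance graphs]{A short proof of the VC-dimension bound for distance graphs over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDonald Bakas, Diallo and McDonald showed that, for $3\leq k\leq d$, more than $Cq^{\min(d-1,\frac{d+k-1}{2})}$ points of $\F_q^d$ always span a distance graph of VC-dimension at least $k$. We give a short proof which treats all $k$ at once and yields the exponent $\lfloor\frac{d+k-1}{2}\rfloor$. This exponent is sharp whenever $d-k$ is even.
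\end{abstract}
\maketitle

\section{Introduction}

The Vapnik-Chervonenkis dimension, or VC-dimension, of a family of sets is the largest number of points which the family can split in every possible way. It comes from learning theory (see \cite{SB}), and it becomes a graph invariant when the sets are the neighborhoods of vertices. We use the same version of this invariant as \cite{MDM}.

\begin{dfn}
Let $[k]=\{1,\dots,k\}$. A graph with adjacency relation $\sim$ has \textbf{VC-dimension} at least $k$ if it has distinct vertices $x_i$ ($i\in[k]$) and $y_I$ ($I\subset[k]$) such that
\begin{equation}\label{eq: shatter}
x_i\sim y_I\quad\text{if and only if}\quad i\in I.
\end{equation}
\end{dfn}

Our graphs live in $\F_q^d$, where $q$ is always an odd prime power.

\begin{dfn}
For $x\in\F_q^d$, put $\|x\|=x\cdot x$. Given $E\subset\F_q^d$ and $t\in\F_q\setminus\{0\}$, the \textbf{distance graph} $G_t(E)$ joins two points $x,y\in E$ when $\|x-y\|=t$.
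\end{dfn}

The problem is to decide how large $E$ must be to force a given VC-dimension. Fitzpatrick, Iosevich, B.~McDonald and Wyman \cite{FIMW} posed it in the plane, where they obtained VC-dimension $3$ from $|E|>Cq^{15/8}$. Ascoli et al.\ \cite{Smalldist} obtained VC-dimension at least $d$ with the exponent $7/3$ for $d=3$ and $d-\frac{1}{d-1}$ for $d\geq4$. Dot product graphs are treated in \cite{VCdot,Smalldot}, and pseudorandom graphs in \cite{PSTT}. Most recently, McDonald Bakas, Diallo and A.~McDonald \cite[Theorem 1.4]{MDM} proved that, for $3\leq k\leq d$, the VC-dimension of $G_t(E)$ is at least $k$ as soon as
\begin{equation}\label{eq: old}
|E|>C_{d,k}\,q^{\min\left(d-1,\frac{d+k-1}{2}\right)}.
\end{equation}

We give a short proof of their theorem, in the following stronger form.

\begin{thm}\label{thm: main}
Let $3\leq k\leq d$, and let
\[
s=\left\lfloor\frac{d+k-1}{2}\right\rfloor.
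\]
There is a constant $C=C_{d,k}$ such that $G_t(E)$ has VC-dimension at least $k$ for every $t\in\F_q\setminus\{0\}$ and every $E\subset\F_q^d$ with $|E|>Cq^s$.
\end{thm}

The exponent $s$ equals the one in \eqref{eq: old} if $k=d$ or if $d-k$ is odd. In all other cases it is smaller by $\frac12$. Theorem \ref{thm: sharp} shows that $s$ is optimal whenever $d-k$ is even. For example, when $k=3$ and $d$ is odd, we reach the exponent at which Iosevich and Rudnev \cite{IR} guarantee a single edge.

\begin{cor}
Let $d\geq3$ be odd and $t\neq0$. If $E\subset\F_q^d$ and $|E|>C_dq^{\frac{d+1}{2}}$, then $G_t(E)$ has VC-dimension at least $3$.
\end{cor}

To prove Theorem \ref{thm: main}, we take $x_1,\dots,x_k$ to be random neighbors of a random vertex. For each proper subset $I$ of $[k]$, the points $x_i$ with $i\in I$ are likely to have many common neighbors. Among these we pick a bounded number of candidates for $y_I$, in general position. Few points of $\F_q^d$ are adjacent to many candidates, so the remaining $x_j$ are unlikely to rule them all out.

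Several parts of the proof in \cite{MDM} are not needed here. We never ask that the $x_i$ be affinely independent, so there is no count of dependent stars, and all we need to know about intersections of spheres is that a quadratic equation has at most two roots. We use no upper bound on degrees, and no Fourier-analytic bound on the number of vertices adjacent to much of a given set. The separate arguments for $k<d$ and $k=d$ are replaced by the single pigeonhole argument of Lemma \ref{lem: avoid}. The only outside input is the classical lower bound for the number of edges, which \cite{MDM} also uses. Unless $k=3$ and $d$ is odd, even this can be replaced by a few lines of counting (Remark \ref{rmk: elementary}).

Some of the ideas are borrowed. Shattering the leaves of a star, and using independent points of a large common neighborhood to constrain the other leaves, both appear in \cite[Section 2]{Smalldot}. The $k=d$ argument of \cite{MDM} applies the pigeonhole principle to pairs of common neighbors, and Lemma \ref{lem: avoid} extends that step to larger tuples. Estimate \eqref{eq: small} is the basic computation of dependent random choice \cite{FS}, a method used in \cite{HMST,MST} to find induced bipartite subgraphs in graphs with no large complete bipartite subgraph.

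\subsection{Notation and terminology}
Fix $d,k,s$ as in Theorem \ref{thm: main}, and fix $t\neq0$. Any two points $x,y\in\F_q^d$ with $\|x-y\|=t$ are called \textbf{adjacent}, or \textbf{neighbors}, and we write $x\sim y$. No point is adjacent to itself. Put
\[
r=d+1-s,\qquad K=2^{kr+2}.
\]
Since $s\leq d-1$ and $2s\geq d+k-2$, we have
\begin{equation}\label{eq: parameters}
r\geq2,\qquad s\geq\frac{d+1}{2},\qquad (r-2)+(k-1)\leq s.
\end{equation}

\section{Intersections and unions of spheres in $\F_q^d$}

The first lemma is a special case of \cite[Theorem 2.10]{MDM}. We prove it directly.

\begin{lem}\label{lem: spheres}
Any $r$ affinely independent points $w_1,\dots,w_r\in\F_q^d$ have at most $2q^{s-1}$ common neighbors.
\end{lem}

\begin{proof}
Subtracting the equations $\|x-w_i\|=t$, we see that a common neighbor $x$ satisfies
\[
2x\cdot(w_i-w_1)=\|w_i\|-\|w_1\|,\qquad 2\leq i\leq r.
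\]
These linear equations are independent, so their solutions form a coset of a subspace $V$ of dimension $d-r+1=s$. As $\dim V^\perp=d-s<s$, the dot product does not vanish identically on $V$. Since $2a\cdot b=\|a+b\|-\|a\|-\|b\|$, some $v\in V$ has $\|v\|\neq0$. Split the coset into $q^{s-1}$ lines $\{p+\lambda v:\lambda\in\F_q\}$. On each line, $\|p+\lambda v-w_1\|=t$ is a quadratic equation in $\lambda$ with leading coefficient $\|v\|$, so it has at most two solutions.
\end{proof}

The second lemma says that $k$ spheres cannot cover a large set, unless one of their centers lies in a small exceptional set.

\begin{lem}\label{lem: avoid}
For every $Y\subset\F_q^d$ with $|Y|>Kq^{r-2}$, there is a set $Z(Y)\subset\F_q^d$ with $|Z(Y)|\leq Kq^{s-1}$ and the following property. Given at most $k$ points outside $Z(Y)$, some point of $Y$ is neither equal nor adjacent to any of them.
\end{lem}

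\begin{proof}
Choose $kr+1$ points of $Y$ one at a time, each outside the affine span of every set of at most $r-1$ earlier points. This is possible because at each step there are at most $2^{kr}$ such spans, each with at most $q^{r-2}$ points. We obtain a set $W\subset Y$ of size $kr+1$ in which any $r$ points are affinely independent.

Let $Z(Y)$ be the set of points with at least $r$ neighbors in $W$. By Lemma \ref{lem: spheres},
\[
|Z(Y)|\leq\binom{kr+1}{r}\cdot2q^{s-1}\leq Kq^{s-1}.
\]
A point outside $Z(Y)$ is equal or adjacent to at most $r$ points of $W$. Hence $k$ such points rule out at most $kr<|W|$ points of $W$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

\subsection{The edge count}
We recall two classical estimates. If $Q$ is a non-degenerate quadratic form on $\F_q^m$, where $m\geq3$, and $c\neq0$, then by \cite[Theorems 6.26 and 6.27]{LN}
\begin{equation}\label{eq: sphere size}
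|\{u\in\F_q^m:Q(u)=c\}|\geq q^{m-1}-q^{\frac{m-1}{2}}\geq\tfrac23q^{m-1}.
\end{equation}
The other estimate is due to Iosevich and Rudnev.

\begin{thm}[\cite{IR}; see also {\cite[Theorem 2.1]{BCCHIP}}]\label{thm: IR}
Let $S=\{x\in\F_q^d:\|x\|=t\}$, where $t\neq0$. For every $F\subset\F_q^d$,
\[
|\{(x,y)\in F^2:x\sim y\}|\geq\frac{|S|}{q^d}|F|^2-2q^{\frac{d-1}{2}}|F|.
\]
\end{thm}

Together, these show that
\begin{equation}\label{eq: degree}
G_t(F)\text{ has average degree at least }\frac{|F|}{2q}\quad\text{whenever}\quad |F|\geq12q^{\frac{d+1}{2}}.
\end{equation}

\subsection{Random stars}
Call a set $Y\subset\F_q^d$ \textbf{large} if $|Y|>Kq^{r-2}$, and \textbf{small} otherwise. For each large $Y$, fix once and for all a set $Z(Y)$ as in Lemma \ref{lem: avoid}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $C=8^kK$ and $n=|E|>Cq^s$. Let $E'$ be the set of points of $E$ with at least $\frac{n}{4q}$ neighbors in $E$. Then $|E'|\geq n/2$, since otherwise $F=E\setminus E'$ would violate \eqref{eq: degree}.

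Choose $y\in E'$ uniformly at random. Then choose $x_1,\dots,x_k$ independently and uniformly from the neighbors of $y$ in $E$. For $I\subsetneq[k]$, let
\[
Y_I=\{z\in E:z\sim x_i\text{ for all }i\in I\}.
\]
This set contains $y$, and it is determined by the tuple $x_I=(x_i)_{i\in I}$. We bound the probabilities of two kinds of bad event.

First, $Y_I$ may be small. This happens for at most $n^{|I|}\cdot Kq^{r-2}$ values of the pair $(x_I,y)$, since $y\in Y_I$. Each value has probability at most $\frac2n\left(\frac{4q}{n}\right)^{|I|}$. As $|I|\leq k-1$, the last inequality in \eqref{eq: parameters} gives
\begin{equation}\label{eq: small}
\Prob(Y_I\text{ is small})\leq\frac{2Kq^{r-2}(4q)^{|I|}}{n}\leq2\cdot4^{k-1}\,\frac{Kq^s}{n}.
\end{equation}

Second, $Y_I$ may be large while $x_j\in Z(Y_I)$ for some $j\notin I$. Conditioning on $(x_I,y)$ fixes $Y_I$ and leaves $x_j$ uniformly distributed on at least $\frac{n}{4q}$ points. Thus, for each $j\notin I$,
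\begin{equation}\label{eq: exceptional}
\Prob\big(Y_I\text{ is large and }x_j\in Z(Y_I)\big)\leq Kq^{s-1}\cdot\frac{4q}{n}=4\,\frac{Kq^s}{n}.
\end{equation}

The sum of \eqref{eq: small} and \eqref{eq: exceptional} over all $I$ and $j$ is at most
\[
2^k\left(2\cdot4^{k-1}+4k\right)\frac{Kq^s}{n}\leq\frac{Cq^s}{n}<1,
\]
so we may fix an outcome in which no bad event occurs. For each $I\subsetneq[k]$, Lemma \ref{lem: avoid} provides a point $y_I\in Y_I$ which is neither equal nor adjacent to any $x_j$ with $j\notin I$. With $y_{[k]}=y$, we have \eqref{eq: shatter}.

Finally, \eqref{eq: shatter} forces the $x_i$ to be distinct from one another, and likewise the $y_I$. We have $y_I\neq x_i$ by construction if $i\notin I$, and because $y_I\sim x_i$ if $i\in I$.
\end{proof}

\begin{rmk}\label{rmk: elementary}
The quoted estimates were used only to show that $|E'|\geq n/2$. When $n\geq2q^{\frac{d+2}{2}}$, this also follows from an elementary second moment argument, of the kind used in \cite{CILRR}. For $z\in\F_q^d$ and $c\in\F_q$, let $\nu(z,c)=|\{x\in E:\|z-x\|=c\}|$. The points equidistant from two distinct points form a hyperplane, so
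\[
\sum_{z,c}\Big(\nu(z,c)-\frac nq\Big)^2=nq^d+n(n-1)q^{d-1}-n^2q^{d-1}\leq nq^d.
\]
Each term with $z\in E\setminus E'$ and $c=t$ is at least $(\frac{3n}{4q})^2$. Hence $|E\setminus E'|\leq\frac{16q^{d+2}}{9n}\leq\frac n2$. This covers Theorem \ref{thm: main} unless $k=3$ and $d$ is odd, and it covers the range \eqref{eq: old} unless $k=d=3$.
\end{rmk}

\section{Sharpness of Theorem \ref{thm: main}}

For $k=d$, the sphere $\|x\|=t/2$ shows that the exponent cannot be lowered \cite[Theorem 4.3]{MDM}. We extend this example by taking its product with a totally isotropic subspace, a device familiar from the distance problem \cite{HIKR}. As in \cite{MDM}, the set depends on $t$. We do not know the optimal exponent when $d-k$ is odd.

\begin{thm}\label{thm: sharp}
Let $3\leq k\leq d$ with $d-k$ even, and let $t\neq0$. There is a set $E\subset\F_q^d$ with $|E|\geq\frac23q^s$ such that $G_t(E)$ has VC-dimension less than $k$.
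\end{thm}

\begin{proof}
Write $d=2m+k$, so that $s=m+k-1$. A non-degenerate quadratic form over $\F_q$ in at least three variables has a nontrivial zero, and therefore splits off a hyperbolic plane \cite[Chapter IV, \S1]{Serre}. Applying this $m$ times, we find linear coordinates $(a,b,u)\in\F_q^m\times\F_q^m\times\F_q^k$ on $\F_q^d$ in which
\[
\|(a,b,u)\|=a\cdot b+B(u,u),
\]
where $B$ is a non-degenerate symmetric bilinear form on $\F_q^k$. Let
\[
E=\{(a,0,u):B(u,u)=t/2\}.
\]
By \eqref{eq: sphere size}, $|E|\geq\frac23q^{m+k-1}$. The distance between points $(a,0,u)$ and $(a',0,u')$ of $E$ is $t-2B(u,u')$, so they are adjacent exactly when $B(u,u')=0$.

Suppose that $x_i,y_I\in E$ satisfy \eqref{eq: shatter}, and let $u_i,v_I\in\F_q^k$ be their last components. Then $B(u_i,v_{[k]\setminus\{j\}})\neq0$ exactly when $i=j$, so $u_1,\dots,u_k$ is a basis of $\F_q^k$. The vector $v_{[k]}$ is orthogonal to this basis, and hence is zero. This contradicts $B(v_{[k]},v_{[k]})=t/2$.
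\end{proof}

\end{document}
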